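\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Scaling Limit\\ for Internal Aggregation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levine and Peres proved that internal DLA, the rotor-router model and the divisible sandpile, started from a common density on finer and finer lattices, fill out the same region of $\R^d$, which is determined by an obstacle problem. We give a short proof that treats the three models together. It rests on one inequality, which compares the initial and final mass against a test function. Testing with the Green's function yields convergence of the odometers and the inner estimate. Testing with an exponential weight yields the outer estimate. The proof needs no single-source shape theorem and no regularity of the free boundary.
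\end{abstract}

\tableofcontents

\section{Introduction}

Put one particle on each site of a finite set $A\subset\Z^d$, and another on each site of a finite set $B$. Let the surplus particles on $A\cap B$ perform simple random walks in turn, each stopping at the first empty site it finds. The set occupied at the end is the \emph{smash sum} of Diaconis and Fulton \cite{DF}. Levine and Peres \cite{LP10} showed that this random set has a deterministic scaling limit, and that two deterministic models share the same limit. Our aim is to give a short proof of their theorem.

Each of the three models starts with finitely many units of mass on $\Z^d$, $d\geq2$, and evolves by \emph{moves}. A move takes place at a site $x$ holding more than one unit.
\begin{itemize}
\item In the \emph{divisible sandpile}, $x$ retains one unit and shares the rest equally among its $2d$ neighbors.
\item In the \emph{rotor-router model}, $x$ passes one particle to the next neighbor in a fixed cyclic order of its neighbors. The initial position in each cycle is arbitrary.
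\item In \emph{internal DLA}, $x$ passes one particle to a uniformly random neighbor, chosen independently of the past.
\end{itemize}
The site of each move may be selected by any rule depending on the past, provided that every site with more than one unit is eventually selected. Releasing the particles one at a time, as in the smash sum, is such a rule. A site is \emph{occupied} if its final mass is $1$; for the sandpile the final mass is a limit.

The limiting shape is built from a bounded, compactly supported density $\sigma\geq0$ on $\R^d$. Let $\Gamma(x)=-\frac2\pi\log|x|$ if $d=2$, and $\Gamma(x)=\frac{2}{(d-2)\omega_d}|x|^{2-d}$ if $d\geq3$, where $\omega_d$ is the volume of the unit ball. The \emph{obstacle} and its \emph{least superharmonic majorant} are
\begin{align*}
\gamma(x)&=-|x|^2-(\Gamma*\sigma)(x),\\
s(x)&=\inf\{f(x)\mid f\geq\gamma \text{ is continuous and superharmonic on }\R^d\},
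\end{align*}
and the \emph{noncoincidence set} is
\begin{equation}\label{D}
D=\{x\in\R^d\mid s(x)>\gamma(x)\}.
\end{equation}

Let $B(x,r)$ denote the open ball. For $U\subset\R^d$ put
\[
U_\epsilon=\{x\mid B(x,\epsilon)\subset U\},\qquad
U^\epsilon=\{x\mid B(x,\epsilon)\cap U\neq\emptyset\}.
\]
Fix lattice spacings $\delta_n\downarrow0$. For sets $A_n\subset\delta_n\Z^d$, the notation $A_n\to U$ means that for every $\epsilon>0$,
\begin{equation}\label{conv}
U_\epsilon\cap\delta_n\Z^d\subset A_n\subset U^\epsilon\qquad\text{for all large }n.
\end{equation}
Given an initial configuration $\sigma_n$ on $\delta_n\Z^d$, write $D_n$, $R_n$ and $I_n$ for the occupied sets of the divisible sandpile, the rotor-router model and internal DLA. The main theorem of \cite{LP10} reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{LP10}}]\label{main}
Suppose that $\sigma:\R^d\to\Z_{\geq0}$ is bounded and almost everywhere continuous, and that $\{\sigma\geq1\}=\bar\Omega$ for a bounded open set $\Omega$. Let $\sigma_n(x)$ be the average of $\sigma$ over the cube $x+[-\delta_n/2,\delta_n/2]^d$, rounded to the nearest integer. Then $D_n\to D\cup\Omega$ and $R_n\to D\cup\Omega$. If $\delta_n\log n\to0$, then also $I_n\to D\cup\Omega$ almost surely.
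\end{theorem}

The argument uses little about $\sigma_n$, so we prove a more general statement.

\begin{theorem}\label{general}
Let $\sigma\geq0$ be bounded, measurable and compactly supported, let $\Omega$ be bounded and open, and let $M\geq1$. Suppose that $\sigma_n:\delta_n\Z^d\to\{0,1,\ldots,M\}$ satisfy
\begin{equation}\label{weak}
\delta_n^d\sum_x\sigma_n(x)\psi(x)\to\int\sigma\psi\qquad\text{for all }\psi\in C_c^\infty(\R^d)
\end{equation}
and, in the sense of \eqref{conv},
\begin{equation}\label{supports}
\{\sigma_n\geq1\}\to\Omega.
\end{equation}
Then the conclusions of Theorem~\ref{main} hold.
\end{theorem}

Theorem~\ref{main} is a special case. Indeed, an integer-valued function is constant near each of its continuity points, so \eqref{weak} holds by bounded convergence. Once $\delta_n\sqrt d<\epsilon$, the cube about a point of $\Omega_\epsilon$ lies in $\Omega$, and the cube about a point outside $\Omega^\epsilon$ misses $\bar\Omega$. This gives \eqref{supports}.

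The scaling limit of the smash sum \cite[Theorem 1.3]{LP10} is another special case. For bounded open sets $A,B$ with boundaries of measure zero, take $\Omega=A\cup B$ and $\sigma=1_A+1_B$, and let $\sigma_n$ be the restriction of $\sigma$ to the lattice.

The original proof treats the models separately. It bounds the clusters using the single-source theorems of \cite{LP09}, and handles rotors by smoothing the \emph{odometer}, the total mass emitted from each site. For internal DLA it adapts the inner estimate of Lawler, Bramson and Griffeath \cite{LBG}, and gets the outer estimate from regularity of the free boundary and an iteration over nested cubes. Later work gave other ways to exclude thin tentacles, for internal DLA \cite{JLS,DLYY} and for rotors \cite{LP17}, again by iterations specific to the model. Darrow \cite{Darrow} obtained a rate of convergence for internal DLA in the plane under smoothness assumptions.

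Here a single inequality, Proposition~\ref{basic}, takes the place of all model-specific estimates. Applied to the Green's function, it shows that the odometer is close to an exact solution of Poisson's equation. The maximum principle then identifies the limit, and shows that the odometer is small outside $D\cup\Omega$. Applied to an exponential weight, the same inequality shows that the cluster cannot cross a region of small odometer. Beyond elementary analysis and probability, we use only the classical asymptotics of the lattice Green's function.

Several of the ingredients are known. The obstacle problem formulation is from \cite{LP09,LP10}. The rotor case of Proposition~\ref{basic} is the discrepancy argument of Levine and Peres \cite{LP08} and Holroyd and Propp \cite{HP}. Martingales built from discrete harmonic functions are central to Jerison, Levine and Sheffield \cite{JLS}. The closest precedents for Lemma~\ref{close} are due to Bou-Rabee and Panagiotis \cite{BP}, for the parking model, and to Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS}, for excited walks. Both approximate an odometer up to a martingale whose variance is controlled by the odometer itself, and \cite{BNPS} also passes from small local times to confinement, using the inward drift of that walk. Compactness arguments for odometers appear in \cite{PS,BG}, and one-dimensional barriers in \cite{FLP}. Exponential weights are a standard way to prove decay for elliptic equations \cite{Agmon}. What appears to be new is their use for the outer estimate (Lemma~\ref{notentacles}), and the resulting common proof for the three models.

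\section{Potential Theory Background}\label{background}

This section lists four elementary lemmas that do not involve the dynamics. Their proofs are in section~\ref{proofs}.

\subsection{Least Superharmonic Majorant}

Write $\Delta_0=\frac1{2d}\sum_i\partial_i^2$. The function $\Gamma*\sigma$ is continuous, and $\Delta_0(\Gamma*\sigma)=-\sigma$ in the sense of distributions. Hence $\gamma$ is continuous and $\Delta_0\gamma=\sigma-1$. A continuous function $f$ is superharmonic on an open set exactly when $\Delta_0f\leq0$ there in the sense of distributions. For these standard facts see \cite[Chapters 6, 9 and 10]{LiebLoss}. The first lemma lets us recognize $s-\gamma$.

\begin{lemma}\label{recognize}
Let $v\geq0$ be continuous with compact support. Suppose that $\Delta_0v\leq1-\sigma$ in the sense of distributions, with equality on $\{v>0\}$. Then $v=s-\gamma$.
\end{lemma}

\subsection{Discrete Potential Theory}

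For $f:\Z^d\to\R$ put
\[
\Delta f(x)=\frac1{2d}\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad
|\nabla f|(x)=\max_{y\sim x}|f(y)-f(x)|.
\]
Note that $\Delta|x|^2=1$. For $V\subset\Z^d$, let $\partial V$ be the set of sites outside $V$ with a neighbor in $V$. The \emph{maximum principle} says that if $V$ is finite and $\Delta f\geq0$ on $V$, then $f\leq\max_{\partial V}f$ on $V$.

Let $g$ be the Green's function of simple random walk if $d\geq3$, and minus the potential kernel if $d=2$. It is even and satisfies $\Delta g=-1_{\{0\}}$. By \cite[Theorems 4.3.1 and 4.4.4]{LawlerLimic}, we have $g(x)=\Gamma(x)+\text{const}+O(|x|^{-d})$, and therefore
\begin{equation}\label{gradg}
|\nabla g|(x)\leq C(1+|x|)^{1-d}.
\end{equation}
Write $g_z(x)=g(x-z)$.

\begin{lemma}\label{greensums}
Let $L\geq2$, and let $\rho:\Z^d\to[0,K]$ satisfy $\sum\rho\leq KL^d$. There is a constant $C=C(d,K)$ such that for all $z\in\Z^d$,
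\[
\sum_x\rho(x)\,|\nabla g_z|(x)\leq CL,\qquad
\sum_x\rho(x)\,|\nabla g_z|(x)^2\leq C\log L.
\]
\end{lemma}

We need two more explicit functions. The first will bound the odometer from above.

\begin{lemma}\label{barrier}
For $M,\ell\geq1$ and $1\leq i\leq d$, the function
\[
f(x)=d\left[(M\ell-|x_i|)_+^2-M(\ell-|x_i|)_+^2\right]
\]
satisfies $0\leq f\leq dM^2\ell^2$ and $\Delta f\leq1$ on $\Z^d$. Moreover, $\Delta f=1-M$ where $|x_i|\leq\ell-1$, and $f=0$ where $|x_i|\geq M\ell$.
\end{lemma}

The second is the weight used in the outer estimate.

\begin{lemma}\label{weight}
For $0<\theta\leq1$, $r>0$ and $z\in\Z^d$, the function
\begin{equation}\label{phi}
\phi_z(x)=\exp\big(-\theta(|x-z|-r)_+\big)
\end{equation}
satisfies $|\nabla\phi_z|\leq2\theta\phi_z$ and $\Delta\phi_z\leq\theta^2\phi_z$.
\end{lemma}

\section{The Three Models}\label{models}

From now on we assume the hypotheses of Theorem~\ref{general} and fix one of the models. We work on $\Z^d$, and suppress the dependence on $n$ in the notation
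\[
L=1/\delta_n,\qquad \mu(x)=\sigma_n(x/L),\qquad N=\sum_x\mu(x).
\]
By \eqref{supports}, there is a constant $R\geq1$ such that $\mu$ is supported in $B(0,RL-1)$ for all large $n$. We consider only such $n$. The letter $C$ denotes constants depending only on $d$, $M$ and $R$. In particular, $N\leq CL^d$.

\subsection{Odometer and Final Mass}

Let $u(x)$ be the total mass emitted from $x$, let $S=\{u>0\}$, and let $\nu$ be the final mass. A site that holds at least one unit continues to do so forever, so $\#S\leq N$. A site that ever holds mass either held some initially, or first received it from a neighbor in $S$ that held mass earlier. Tracing this back gives the following.
\begin{equation}\label{path}
\parbox{0.85\textwidth}{If $z$ ever holds mass, there is a nearest-neighbor path of distinct sites $z=x_0,x_1,\ldots,x_k$ with $x_1,\ldots,x_k\in S$ and $\mu(x_k)>0$.}
\end{equation}
So all the mass stays within distance $RL+N$ of the origin. For large $n$, the sets $S$, $\partial S$ and $\{\nu>0\}$ therefore lie in the deterministic set
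\[
Q=B(0,L^{d+1})\cap\Z^d.
\]

For completeness, we recall why $u$ is finite and $\nu$ is well defined. In the sandpile, each move increases the second moment of the mass by the amount emitted, and this moment stays bounded. In the particle models, a site emitting infinitely often would (almost surely) force each of its neighbors to do the same, contradicting $\#S\leq N$. Thus in all three models
\begin{equation}\label{final}
0\leq\nu\leq1,\qquad \sum_x\nu(x)=N,\qquad \nu=1\text{ on }S\cup\{\mu\geq1\}.
\end{equation}

\subsection{The Basic Inequality}

The next result contains everything else we need to know about the dynamics.

\begin{prop}\label{basic}
Fix $\phi:\Z^d\to\R$ and $t>0$. The inequality
\begin{equation}\label{key}
\sum_{\Z^d}(\nu-\mu)\phi\;\leq\;\sum_S\Big(u\,\Delta\phi+\tfrac12u\,|\nabla\phi|^2+4d\,|\nabla\phi|\Big)+t
\end{equation}
always holds for the divisible sandpile and the rotor-router model. For internal DLA it holds with probability at least $1-e^{-t}$.
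\end{prop}

\begin{proof}
Let $E=\sum(\nu-\mu)\phi-\sum u\Delta\phi$. For the sandpile we have $\nu-\mu=\Delta u$, so $E=0$ by summation by parts.

In the particle models, let $T$ be the number of moves, and suppose the $j$-th move sends a particle from $x_j$ to $y_j$. Then
\[
E=\sum_{j=1}^T\xi_j,\qquad\text{where }\xi_j=\phi(y_j)-\phi(x_j)-\Delta\phi(x_j).
\]

For rotors, the terms $\xi_j$ from any $2d$ consecutive moves out of a site $x$ sum to zero. After removing complete cycles, each $x\in S$ is left with fewer than $2d$ terms, each at most $2|\nabla\phi|(x)$. Hence $E\leq4d\sum_S|\nabla\phi|$.

For internal DLA, conditionally on the past, $\xi_j$ has mean zero and lies in an interval of length $2a_j$, where $a_j=|\nabla\phi|(x_j)$. By Hoeffding's lemma \cite{Hoeffding}, the conditional expectation of $e^{\xi_j}$ is at most $e^{a_j^2/2}$. So
\[
Z_k=\exp\sum_{j\leq k\wedge T}\big(\xi_j-\tfrac12a_j^2\big)
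\]
is a supermartingale with $Z_0=1$, and $\EE Z_T\leq1$ by Fatou's lemma. Since $\log Z_T=E-\frac12\sum_Su|\nabla\phi|^2$, Markov's inequality completes the proof.
\end{proof}

It suffices to prove the inclusions \eqref{conv} for each $\epsilon\in\{\frac12,\frac13,\ldots\}$ separately. Fix such an $\epsilon$, set
\[
r=\epsilon L/5,\qquad\theta=L^{-4/5},
\]
and define $\phi_z$ by \eqref{phi}. Call $n$ \emph{good} if \eqref{key} holds with $t=r/4$ for all of the test functions
\[
L^{-1/2}g_z,\qquad -L^{-1/2}g_z,\qquad\phi_z\qquad(z\in Q).
\]
In the two deterministic models every $n$ is good. In internal DLA, $n$ fails to be good with probability at most $3\,\#Q\,e^{-\epsilon L/20}$. For large $n$ this is at most $e^{-\epsilon/(40\delta_n)}$, which is summable when $\delta_n\log n\to0$. By the Borel--Cantelli lemma, we may therefore assume that
\begin{equation}\label{good}
\text{all sufficiently large $n$ are good.}
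\end{equation}
The rest of the proof is deterministic, and is the same for the three models.

\section{Convergence of Odometers}

\begin{theorem}\label{odometers}
Assume \eqref{good}. The function $s-\gamma$ is continuous with compact support, and
\[
\sup_{x\in\Z^d}\big|L^{-2}u(x)-(s-\gamma)(x/L)\big|\to0.
\]
\end{theorem}

For the particle models, the identity $\Delta u=\nu-\mu$ fails. We therefore compare $u$ with a function for which it holds. Let
\[
w(z)=\sum_x\big(\mu(x)-\nu(x)\big)g(x-z),\qquad\eta=\max_Q|u-w|,
\]
so that $\Delta w=\nu-\mu$. The next lemma says that $u$ obeys a comparison principle with error $2\eta$.

\begin{lemma}\label{comparison}
Let $V\subset\Z^d$ and $f:\Z^d\to[0,\infty)$. If $\Delta f\leq1-\mu$ on $V$ and $u\leq f$ on $\partial V$, then $u\leq f+2\eta$ on $V$.
\end{lemma}

\begin{proof}
Only the sites of the finite set $W=V\cap S$ need checking. On $W$ we have $\nu=1$, so $\Delta(w-f)\geq0$. Each point of $\partial W$ lies in $\partial V$ or outside $S$, and in either case $u\leq f$ there. Since $W\cup\partial W\subset Q$, we get $w-f\leq\eta$ on $\partial W$, and hence on $W$ by the maximum principle. Thus $u\leq w+\eta\leq f+2\eta$ on $W$.
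\end{proof}

Next we show that $\eta$ is smaller than the natural scale $L^2$ by a power of $L$.

\begin{lemma}\label{close}
For large good $n$ we have
\[
\eta\leq CL^{3/2}\log L,\qquad\max u\leq CL^2,
\]
and $u\leq2\eta$ outside the cube $[-MRL,MRL]^d$.
\end{lemma}

\begin{proof}
With $\ell=RL$, each of the $d$ functions $f$ in Lemma~\ref{barrier} satisfies $\Delta f\leq1-\mu$ everywhere. Lemma~\ref{comparison} with $V=\Z^d$ gives $u\leq f+2\eta$. This proves the last assertion, and also that
\begin{equation}\label{maxu}
\max u\leq CL^2+2\eta.
\end{equation}
For $z\in Q$ we have $\sum(\nu-\mu)g_z=-w(z)$ and $\sum_Su\Delta g_z=-u(z)$. So \eqref{key}, with $\phi=\pm L^{-1/2}g_z$ and $t=r/4\leq L$, yields
\[
|u(z)-w(z)|\leq\tfrac12L^{-1/2}(\max u)\sum_S|\nabla g_z|^2+4d\sum_S|\nabla g_z|+L^{3/2}.
\]
By \eqref{maxu} and Lemma~\ref{greensums} with $\rho=1_S$,
\[
\eta\leq CL^{-1/2}(\log L)(L^2+\eta)+CL^{3/2}.
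\]
For large $n$ the coefficient of $\eta$ on the right is at most $\frac12$, which gives the bound on $\eta$. The bound on $\max u$ then follows from \eqref{maxu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odometers}]
For $y\in\delta_n\Z^d$ put $u_n(y)=L^{-2}u(Ly)$ and $w_n(y)=L^{-2}w(Ly)$. By Lemma~\ref{greensums} with $\rho=\mu+\nu$, we have $|\nabla w|\leq CL$. So the functions $w_n$ are uniformly Lipschitz, and we extend them to $\R^d$ with the same Lipschitz constant. The values $w_n(0)$ are bounded by Lemma~\ref{close}. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $w_n$ converges locally uniformly to a continuous function $v$. We work along such a subsequence.

Since $L^{-2}\eta\to0$, we have $u_n-v\to0$ uniformly on the lattice points of any bounded set. In particular $v\geq0$. Outside $[-MR,MR]^d$ we have $u_n\leq2L^{-2}\eta$, so $v$ vanishes there and
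\begin{equation}\label{uniform}
\sup_{\delta_n\Z^d}|u_n-v|\to0.
\end{equation}

Let $\psi\in C_c^\infty(\R^d)$ be nonnegative, and put $\psi_L(x)=\psi(x/L)$. By Taylor's theorem, $L^2\Delta\psi_L(x)=(\Delta_0\psi)(x/L)+O(1/L)$ uniformly in $x$. Summing by parts,
\[
L^{-d}\sum(\nu-\mu)\psi_L=L^{-d}\sum w\,\Delta\psi_L\;\longrightarrow\;\int v\,\Delta_0\psi.
\]
Since $\nu\leq1$, it follows from \eqref{weak} that
\[
\int v\,\Delta_0\psi\leq\int(1-\sigma)\psi.
\]
If $\psi$ is supported in $\{v>0\}$, then by \eqref{uniform} we eventually have $u>0$, and hence $\nu=1$, on the support of $\psi_L$. In this case equality holds. Lemma~\ref{recognize} now gives $v=s-\gamma$. As the limit does not depend on the subsequence, \eqref{uniform} holds along the whole sequence.
\end{proof}

\section{Convergence of Domains}

We continue to assume \eqref{good}. Write $v=s-\gamma$ and $U=D\cup\Omega$. By Theorem~\ref{odometers}, the set $D=\{v>0\}$ is bounded and open, and hence so is $U$.

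\subsection{Inner Estimate}

\begin{lemma}\label{inner}
For all large $n$, every $z\in\Z^d$ with $z/L\in U_\epsilon$ has $\nu(z)=1$.
\end{lemma}

\begin{proof}
The open sets $\{v>1/k\}\cup\{\dist(\cdot,\Omega^c)>1/k\}$ increase to $U$ as $k\to\infty$, so one of them contains the compact set $U_\epsilon$. Fix that $k$. For large $n$, Theorem~\ref{odometers} gives $u(z)>0$ whenever $v(z/L)>1/k$, and \eqref{supports} gives $\mu(z)\geq1$ whenever $\dist(z/L,\Omega^c)>1/k$. In both cases $\nu(z)=1$ by \eqref{final}.
\end{proof}

\subsection{Outer Estimate}

Away from $U$, Theorem~\ref{odometers} gives only $u=o(L^2)$. Comparison with a paraboloid improves this to $u\leq2\eta$. This is the usual nondegeneracy argument for the obstacle problem; see \cite{Caffarelli} and \cite[Lemma 3.10]{LP10}.

\begin{lemma}\label{small}
For all large $n$, if $z\in\Z^d$ and $z/L\notin U^\epsilon$, then
\begin{equation}\label{quiet}
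\mu=0\text{ on }B(z,4r)\qquad\text{and}\qquad u\leq2\eta\text{ on }B(z,2r).
\end{equation}
\end{lemma}

\begin{proof}
Every site $x\in B(z,4r)$ satisfies $\dist(x/L,U)>\epsilon/5$. For large $n$, uniformly in $z$, we therefore have $\mu(x)=0$ by \eqref{supports}, and $u(x)\leq(\epsilon/5)^2L^2=r^2$ by Theorem~\ref{odometers}.

Given a site $y\in B(z,2r)$, let $V=B(y,r)\cap\Z^d$ and $f(x)=|x-y|^2$. When $r\geq1$ we have $V\cup\partial V\subset B(z,4r)$. So $\Delta f=1=1-\mu$ on $V$, and $u\leq r^2\leq f$ on $\partial V$. Lemma~\ref{comparison} gives $u(y)\leq2\eta$.
\end{proof}

It remains to pass from a small odometer to an empty site. The idea is that every site of $S$ ends with a full unit of mass, and so contributes $\phi_z$ to the left side of \eqref{key}. If its odometer is much less than $\theta^{-2}$, it contributes only a small fraction of $\phi_z$ to the right side. Hence there can be few such sites near $z$.

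\begin{lemma}\label{notentacles}
For all large good $n$, every $z\in Q$ satisfying \eqref{quiet} has $\nu(z)=0$.
\end{lemma}

\begin{proof}
Apply \eqref{key} to $\phi=\phi_z$. Using $\nu\geq1_S$, Lemma~\ref{weight} and $\phi^2\leq\phi$, we obtain
\begin{equation}\label{absorb}
\sum_S\phi\;\leq\;\sum_{\Z^d}\mu\phi+\sum_S\big(3\theta^2u+8d\theta\big)\phi+\frac r4.
\end{equation}
Inside $B(z,2r)$ we have $\mu=0$, and by \eqref{quiet} and Lemma~\ref{close},
\[
3\theta^2u+8d\theta\leq CL^{-1/10}\log L\leq\tfrac12.
\]
Outside $B(z,2r)$ we have $\phi\leq e^{-\theta r}$. Since $u\leq CL^2$ and $\#S\leq N\leq CL^d$, the sites outside this ball contribute at most
\[
CL^{d+2}\exp\big(-\epsilon L^{1/5}/5\big)\leq1
\]
to the right side of \eqref{absorb}. Thus $\sum_S\phi\leq\frac12\sum_S\phi+1+\frac r4$, that is,
\begin{equation}\label{few}
\sum_S\phi\leq\frac r2+2.
\end{equation}

Suppose that $\nu(z)>0$. The path in \eqref{path} ends in the support of $\mu$, so it has at least $4r$ steps. Its sites $x_1,\ldots,x_{\lfloor r\rfloor}$ are distinct points of $S$ within distance $r$ of $z$, where $\phi=1$. Hence $\sum_S\phi\geq r-1$, which contradicts \eqref{few} once $r>6$.
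\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Property \eqref{good} holds for the two deterministic models, and it holds almost surely for internal DLA when $\delta_n\log n\to0$. Given \eqref{good}, Lemma~\ref{inner} is the first inclusion in \eqref{conv}. Since $\nu$ vanishes outside $Q$, Lemmas~\ref{small} and~\ref{notentacles} give the second.
\end{proof}

\section{Potential Theory Proofs}\label{proofs}

Here we verify the four lemmas of section~\ref{background}.

\begin{proof}[Proof of Lemma~\ref{recognize}]
The function $F=v+\gamma$ is continuous, lies above $\gamma$, and satisfies $\Delta_0F\leq0$. So $s\leq F$. Conversely, let $f\geq\gamma$ be continuous and superharmonic. On the bounded open set $\{v>0\}$ the function $F$ is harmonic, so $f-F$ is superharmonic. Off this set, $f-F=f-\gamma\geq0$. By the minimum principle $f\geq F$ everywhere, and hence $s\geq F$.
\end{proof}

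\begin{proof}[Proof of Lemma~\ref{greensums}]
Let $p\in\{1,2\}$. Use \eqref{gradg}, together with $\rho\leq K$ on $B(z,L)$ and $\sum\rho\leq KL^d$ outside it. This gives
\[
\sum_x\rho(x)|\nabla g_z|(x)^p\leq C\sum_{1\leq k\leq L}k^{d-1}k^{p(1-d)}+CL^dL^{p(1-d)}.
\]
The right side is at most $CL$ for $p=1$. Since $d\geq2$, it is at most $C\log L$ for $p=2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{barrier}]
Write $f(x)=b(x_i)$. The bounds on $f$ follow from the inequality $M(\ell-|\tau|)_+\leq(M\ell-|\tau|)_+\leq M\ell$, and the vanishing is clear. Both one-sided derivatives of $b$ vanish at $0$. So $b'$ is Lipschitz, and almost everywhere
\[
\frac{b''(\tau)}{2d}=1_{\{|\tau|<M\ell\}}-M1_{\{|\tau|<\ell\}}.
\]
The claims about $\Delta f$ follow because
\[
\Delta f(x)=\int_{-1}^1(1-|\tau|)\,\frac{b''(x_i+\tau)}{2d}\,d\tau
\]
is an average of $b''/2d$ over $[x_i-1,x_i+1]$.
\end{proof}

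\begin{proof}[Proof of Lemma~\ref{weight}]
The function $h(x)=(|x-z|-r)_+$ is convex and $1$-Lipschitz on $\R^d$. In particular $\Delta h\geq0$. For $y\sim x$ we have $\phi_z(y)=e^{a}\phi_z(x)$, where $a=-\theta(h(y)-h(x))$ satisfies $|a|\leq\theta\leq1$. The bound $|e^a-1|\leq2|a|$ gives the first inequality. Averaging the bound $e^a-1\leq a+a^2$ over the neighbors $y$ gives
\[
\Delta\phi_z(x)\leq\big(-\theta\Delta h(x)+\theta^2\big)\phi_z(x)\leq\theta^2\phi_z(x).\qedhere
\]
\end{proof}

\section{Open Problems}

The hypothesis $\delta_n\log n\to0$ entered only in summing the probabilities $e^{-\epsilon/(40\delta_n)}$. Their exponent comes from the count at the end of Lemma~\ref{notentacles}, where a tentacle of length $r$ is credited with only about $r$ sites. What is the weakest condition on $\delta_n$ under which internal DLA converges almost surely?

We have also used the bound $\sigma_n\leq M$ throughout. Levine and Peres treat point sources by combining the smash sum theorem with the single-source theorems \cite[Theorem 1.4]{LP10}, and we have not revisited that deduction. It would be interesting to have an equally short direct proof for initial data converging to a singular measure.

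\end{document}
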